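# Data processing forces logarithmic loss: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Courtade, Venkat and Weissman proved that, on an alphabet of at least three letters, the only benefit of side information that obeys their data processing axiom is a multiple of mutual information. We give a self-contained one-page proof. The main step is to subtract from the Bayes risk a multiple of entropy, chosen so that on two-point laws the maximum and minimum of the difference are opposite. One inequality then shows that both are zero. The proof uses no derivatives, no integrals and no earlier characterization of entropy or of the logarithm. The same idea gives a stability version of the theorem.

## 1. The theorem and its known proofs

Let $\mathcal X=\{1,\dots,n\}$, let $\mathcal A$ be any set of actions, and let $\ell:\mathcal X\times\mathcal A\to[-\infty,\infty]$ be a loss function. As in [1], assume only that the Bayes risk

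$$R(P)=\inf_{a\in\mathcal A}\sum_x P(x)\,\ell(x,a)$$

is finite for every law $P$ on $\mathcal X$, where $0\cdot\infty=0$. The *benefit of side information* $Y$ for predicting $X$ is

$$C(X;Y)=\inf_{a}\mathbb E\,\ell(X,a)-\inf_{a(\cdot)}\mathbb E\,\ell(X,a(Y)).$$

As in the proofs of [1], we take $Y$ to be discrete. Remark 2 covers arbitrary $Y$.

**Data Processing Axiom.** If $X$ and $T$ take values in $\mathcal X$, and both $T-X-Y$ and $X-T-Y$ are Markov chains, then $C(T;Y)\le C(X;Y)$.

**Theorem 1** ([1, Theorem 1]). *Let $n\ge3$. If the axiom holds, there is a constant $c\ge0$ such that $C(X;Y)=c\,I(X;Y)$ for every joint law of $(X,Y)$.*

Conversely, $cI$ satisfies the axiom, and it is the benefit under $c$ times logarithmic loss.

### Previous proofs

The known arguments first reduce the problem and then use a separate theorem to produce the logarithm.

* **The original proof** [1] derives a functional equation in two unknown functions with $n-3$ parameters. It quotes the measurable solutions of the generalized fundamental equation of information, due to Kannappan–Ng, Maksa and Aczél–Ng. It then removes the parameters by symmetry and differentiation.

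* **The locality proof.** The shortest argument I know for a result of this kind is Harremoës's [3], for the companion theorem on Bregman divergences [2]. It shows that sufficiency makes the scoring rule local, and then quotes a classification of separable Bregman divergences. The extension in [4] treats regret functions of continuous convex functions. To obtain Theorem 1 this way, one must also pass from $C$ to a divergence and deal with Bayes risks that may be discontinuous.

* **Characterizations of entropy.** One can also reduce to the classical fundamental equation of information, which is (3) below, and quote its solution. Faddeev's method [5] passes to arbitrarily large alphabets and needs a theorem on additive arithmetic functions. Tverberg's method [6] integrates to gain smoothness and then solves a differential equation. See [7, 8] for these and later methods.

### What is new

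The proof below needs no such separate theorem. It has two new ingredients.

1. We take the side information to be the sufficient statistic itself. The axiom then becomes the grouping rule for entropy, with no parameters to remove.
2. We prove uniqueness for the fundamental equation by evaluating it once, at a maximum point and a minimum point (Step 3). This replaces the difficult part of the earlier proofs by a few lines. I have not found this argument in the literature.

The normalization, formula (1) and the idea of merging letters come from [1]. The passage from grouping to (3) is classical [6, 7]. Balancing the extreme errors is a device familiar from Chebyshev approximation. Everything needed is proved below.

Section 2 is the complete proof. Sections 3 and 4 contain remarks and a stability theorem, and the proof does not depend on them.

## 2. Proof of Theorem 1

Subtracting the finite number $\inf_b\ell(x,b)$ from each $\ell(x,a)$ does not change $C$. So assume that $\ell\ge0$ and that $R$ vanishes on point masses. Then $R$ is nonnegative, and it is concave because it is an infimum of linear functions. The action can be chosen separately for each value of $Y$, so

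$$C(X;Y)=R(P_X)-\mathbb E\,R(P_{X|Y}).\tag{1}$$

It therefore suffices to prove that $R=cH$, where $H$ is Shannon entropy in bits. Put

$$r(x)=R(x,1-x,0,\dots,0),\qquad h(x)=H(x,1-x,0,\dots,0).$$

**Step 1: the axiom gives the grouping rule.** Let $X\sim P$, and let $A\subset\mathcal X$ have $0<P(A)<1$. Put $T=1$ if $X\in A$ and $T=2$ otherwise, and take $Y=T$. Both Markov chains hold, because $Y$ is a function of $X$ and also of $T$. The hypothesis of the axiom is symmetric in $X$ and $T$, so $C(X;T)=C(T;T)$. By (1), this says

$$R(P)=r(P(A))+P(A)\,R(P_A)+P(A^c)\,R(P_{A^c}),\tag{2}$$

where $P_A$ is $P$ conditioned on $A$. The pair $H,h$ also satisfies (2), as one sees by expanding the logarithms.

**Step 2: two and three letters.** Suppose $P$ puts masses $x$ and $1-x$ on any two letters. Taking $A$ to be either letter in (2) gives $R(P)=r(x)=r(1-x)$.

Now apply (2) to $P=(x,y,1-x-y,0,\dots,0)$, once with $A=\{1\}$ and once with $A=\{2\}$. This is where $n\ge3$ is used. Equating the results gives

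$$r(x)-r(y)=(1-y)\,r\Big(\frac{x}{1-y}\Big)-(1-x)\,r\Big(\frac{y}{1-x}\Big)\qquad(x,y>0,\ x+y\le1).\tag{3}$$

For the same reason, $h$ satisfies (3).

Being finite and concave on $[0,1]$, the function $r$ is continuous on $(0,1)$ and has a finite limit $\beta$ at $0$. Taking $x=\frac12$ and $y\downarrow0$ in (3) gives $\beta=\beta/2$. So $\beta=0=r(0)$, and by symmetry $r$ is continuous on $[0,1]$.

**Step 3: compare the maximum with the minimum.** The function

$$c\longmapsto\max_{[0,1]}(r-ch)+\min_{[0,1]}(r-ch)$$

is continuous. It is nonnegative at $c=0$, and it is at most $\max r+r(\frac12)-c$ for $c\ge0$. Hence it vanishes at some $c\ge0$. For this $c$, the function $d=r-ch$ has maximum $M$ and minimum $-M$, for some $M\ge0$.

Suppose $M>0$. Since $d(0)=0$ and $d(x)=d(1-x)$, there are $x,y\in(0,\frac12]$ with $d(x)=M$ and $d(y)=-M$. Equation (3) is linear, so $d$ satisfies it. As $|d|\le M$, it gives

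$$2M=d(x)-d(y)\le(1-y)M+(1-x)M<2M.$$

This is a contradiction. So $M=0$, that is, $r=ch$.

**Step 4: all laws.** Both $R$ and $cH$ vanish on point masses, and both satisfy (2) with the same function $r=ch$. The laws $P_A$ and $P_{A^c}$ have smaller support than $P$. By induction on the size of the support, $R=cH$. Now (1) gives

$$C(X;Y)=c\,\big(H(X)-H(X\mid Y)\big)=c\,I(X;Y).\qquad\blacksquare$$

## 3. Remarks on the statement

**Remark 1 (consequences).** Undoing the normalization, the Bayes risk of $\ell$ equals that of the loss $c\log_2(1/Q(x))+b(x)$, where $Q$ ranges over laws on $\mathcal X$ and $b(x)=\inf_a\ell(x,a)$. The conditional version [1, Corollary 1] also follows. The benefit of $Y$ when $W$ is already known is

$$C(X;(Y,W))-C(X;W)=c\,I(X;Y\mid W).$$

**Remark 2 (arbitrary side information).** The proof that $R=cH$ used only binary $Y$. To extend the conclusion to arbitrary $Y$, it is enough to check (1), that is,

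$$\inf_{a(\cdot)}\mathbb E\,\ell(X,a(Y))=\mathbb E\,R(P_{X|Y}).$$

The inequality $\ge$ follows by conditioning on $Y$. For the reverse, fix $\eta>0$ and write $L(P,a)=\sum_xP(x)\ell(x,a)$. On the set of laws with a given support, $L(\cdot,a)$ is either continuous or identically infinite, and $R=cH$ is continuous. So the sets $\{P:L(P,a)<R(P)+\eta\}$ form a relatively open cover, which has a countable subcover. Do this for each of the finitely many supports, and choose the first listed action whose set contains $P_{X|Y}$. This is a measurable rule with risk at most $\mathbb E\,R(P_{X|Y})+\eta$.

**Remark 3 (infinite losses).** Continuity at the boundary has to be proved, as in Step 2. For example, suppose one may abstain at cost $1$, or guess a letter at cost $0$ if right and $\infty$ if wrong. Then $R$ is $0$ on point masses and $1$ elsewhere.

**Remark 4 (the meaning of the axiom).** The two Markov chains allow $T$ to be a randomized transformation of $X$, as the companion paper [2] states explicitly. This turns the inequality into an equality, and the proof in [1] uses that equality when it merges two letters. One could instead postulate equality for deterministic sufficient $T$. Our proof covers both versions, since it uses only $C(X;T)=C(T;T)$ for two-valued functions $T$ of $X$.

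Assuming only the inequality, and only for deterministic $T$, would make the theorem false. Take $\mathcal A=(0,\infty)^n$ and $\ell(x,a)=1/a_x+\sum_ja_j$, so that $R(P)=2\sum_x\sqrt{P(x)}$. Let $T=t(X)$ be sufficient for $Y$. Ignoring values of probability zero, put

$$w_x=\Pr(X=x\mid T=t(x)),\qquad J_s=\sqrt{\Pr(T=s)}-\mathbb E\sqrt{\Pr(T=s\mid Y)}.$$

Jensen's inequality gives $J_s\ge0$, and sufficiency gives $\Pr(X=x\mid Y)=w_x\Pr(T=t(x)\mid Y)$. Hence

$$C(X;Y)=2\sum_sJ_s\sum_{x:\,t(x)=s}\sqrt{w_x}\ \ge\ 2\sum_sJ_s=C(T;Y).$$

But for a two-point law, $C(X;X)=2(\sqrt p+\sqrt{1-p}-1)$, which is not a multiple of $h(p)$.

## 4. A by-product: stability

Step 3 uses only an inequality, so it tolerates errors.

**Proposition 2.** *Let $f:[0,1]\to\mathbb R$ be bounded, with $f(0)=0$ and $f(x)=f(1-x)$. Suppose $f$ satisfies (3) with an error of at most $\varepsilon$ in absolute value. Then $|f-ch|\le4\varepsilon$ on $[0,1]$ for some real $c$. If $f\ge0$, one can take $c\ge0$.*

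*Proof.* The continuous function $c\mapsto\sup(f-ch)+\inf(f-ch)$ tends to $\mp\infty$ as $c\to\pm\infty$. It is nonnegative at $c=0$ if $f\ge0$. Choose a zero $c$, nonnegative in that case. Then $d=f-ch$ has $\sup d=M$ and $\inf d=-M$, and it satisfies (3) up to $\varepsilon$. We may assume $M>0$.

For $0<x\le\frac14$, put $y=(1-x)^2$ in (3). Then $d(y/(1-x))=d(x)$ and $1-y\le2x$, so

$$(2-x)\,|d(x)|\le(1+2x)M+\varepsilon,\qquad\text{and hence}\qquad|d(x)|\le\frac{6M+4\varepsilon}{7}.$$

Now let $x,y\in(0,\frac12]$ be arbitrary. If both are at most $\frac14$, then $d(x)-d(y)\le(12M+8\varepsilon)/7$. Otherwise (3) gives

$$d(x)-d(y)\le(2-x-y)M+\varepsilon\le\tfrac74M+\varepsilon.$$

The supremum of $d(x)-d(y)$ over these pairs is $2M$. So $2M$ is at most one of the two bounds, and either one gives $M\le4\varepsilon$. $\blacksquare$

For $\varepsilon=0$, this recovers Diderrich's result that bounded symmetric solutions are multiples of $h$ (see [8]). Székelyhidi asked whether the fundamental equation of information is stable. The question is listed as open in [9, Open problem 1], and Morando [10] has a partial result. Proposition 2 answers it for bounded symmetric functions vanishing at the endpoints. We make no claim about unbounded functions.

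**Theorem 3.** *Let $n\ge3$. Suppose the axiom holds with the weaker conclusion $C(T;Y)\le C(X;Y)+\varepsilon$. Then there is $c\ge0$ such that, for all $X$ and all discrete $Y$,*

$$|C(X;Y)-c\,I(X;Y)|\le52\,\varepsilon\,\lceil\log_2n\rceil .$$

*Proof.* Normalize as in Section 2. Step 1 now gives (2) up to $\varepsilon$. Put $f(x)=\frac12(r(x)+r(1-x))$. By concavity, $0\le f\le r(\frac12)$.

If $P$ has masses $x$ and $1-x$ on two letters, then $R(P)$ is within $\varepsilon$ of both $r(x)$ and $r(1-x)$, and hence of $f(x)$. In particular, $|r-f|\le\varepsilon$. It follows that $R(x,y,1-x-y,0,\dots,0)$ is within $3\varepsilon$ of

$$f(x)+(1-x)f\Big(\frac y{1-x}\Big),$$

and likewise of the expression with $x$ and $y$ exchanged. So $f$ satisfies (3) up to $6\varepsilon$. Proposition 2 gives $c\ge0$ with $|f-ch|\le24\varepsilon$, and so $|r-ch|\le25\varepsilon$.

For $D=R-cH$, the approximate form of (2) yields

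$$|D(P)|\le26\varepsilon+\max\{|D(P_A)|,\,|D(P_{A^c})|\}.$$

Choose $A$ to split the support as evenly as possible, and repeat. After at most $\lceil\log_2n\rceil$ rounds we reach point masses, where $D=0$. Thus $|D|\le26\varepsilon\lceil\log_2n\rceil$, and (1) completes the proof. $\blacksquare$
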